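# Extensive entropy in sparse random networks of exact firing rate models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Next-generation neural mass models (NG-NMMs) reduce a population of spiking neurons to two exact firing rate equations. One population always settles to a fixed point, yet simulations of sparse directed networks of $N$ populations suggest extensive chaos. In this work we prove that the topological entropy of these networks can be extensive. For directed Erdős–Rényi networks of any fixed average degree $\kappa>1$, purely excitatory or purely inhibitory, we identify parameter regimes, independent of $N$, in which the entropy is of order $N$ with high probability. There is then an ergodic invariant measure with order $N$ positive Lyapunov exponents and a Kaplan–Yorke dimension of order $N$. The threshold in $\kappa$ is sharp, since for $\kappa<1$ the expected entropy stays bounded. For bistable excitatory populations the result also holds in strongly connected networks. We do not prove that the chaotic sets are attracting.

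## I. Introduction

Next-generation neural mass models describe the mean firing rate and mean voltage of a population of quadratic integrate-and-fire (QIF) neurons without approximation [1,2]. With instantaneous synapses a single population cannot sustain oscillations, although periodic forcing makes it chaotic in simulations [1].

Clusella [3] recently coupled such populations through sparse row-normalized random networks. For directed networks he located the linear instability of the homogeneous state. Beyond it he found numerically a chaotic state whose dimension grows linearly with the system size, up to $N=1024$. This property is known as extensive chaos [4], and it has been observed in several other neural networks [5–7]. For the dense rate model of Sompolinsky, Crisanti and Sommers (SCS) [8], Clark [9] has since derived the Lyapunov spectrum by a cavity calculation that assumes an exchange of limits (see also [10]). Dynamical mean-field theory is also available for sparse rate networks [11]. For networks of NG-NMMs, however, we know of no proof of chaos, extensive or not.

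In this work we give such a proof. The usual route to extensive entropy is to couple many chaotic units weakly, and it is closed here. The nodes are not chaotic, and a sparse directed random network has so few short cycles that almost all its small subnetworks relax to rest in isolation. We use instead a cycle of length proportional to $N$, with estimates that are uniform in its length.

Overall, we find two mechanisms. Bistable excitatory populations pass bursts along the cycle, and each population can relay a burst with either of two delays. Tonically firing populations, excitatory or inhibitory, support a rotating wave that drives order $N$ Smale horseshoes.

## II. The model and main result

### A. Networks of firing rate equations

Measuring time in units of the membrane time constant, the model of [3] is

$$
\dot r_i=\frac{\Delta}{\pi}+2r_iv_i,\qquad
\dot v_i=\eta+v_i^2-\pi^2r_i^2+J\sum_{j=1}^N c_{ij}r_j, \tag{1}
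$$

with $r_i>0$ and $\Delta>0$. The connectivity is $C=\mu I_N+(1-\mu)P$, where $P=(p_{ij})$ is right-stochastic and $\mu\in[0,1]$ is the recurrent coupling.

In the random network each link $j\to i$ is present ($a_{ij}=1$) independently with probability $\kappa/N$, and $p_{ij}=a_{ij}/d_i$, where $d_i$ is the in-degree. At fixed $\kappa$ some nodes are *sources*, with $d_i=0$. For them we keep the normalization by setting $p_{ii}=1$.

Up to a rescaling, Eq. (1) depends on $(\eta,J,\Delta)$ only through $\eta/\Delta$ and $J/\sqrt\Delta$. Small $\Delta$ therefore means strong drive and strong coupling in the units of [3].

### B. Extensivity of the entropy

Appendix A shows that Eq. (1) has a compact global attractor. Let $h$ be its topological entropy per unit time. Throughout, $c$ and $K$ denote positive constants independent of $N$, and "with high probability" refers to $N\to\infty$ with all other parameters fixed.

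**Theorem 1.** *Every network satisfies $h\le KN$. In the random network with $\kappa<1$, the expectation of $h$ is bounded in $N$. In each of the following regimes, $h\ge cN$ with high probability.*

1. *Take any $\kappa>1$, $\eta>0$ and $J\ne0$. Let $\mu<1$ be close enough to 1, and then let $\Delta$ be small enough.*
2. *Take any $\kappa>1$, $\eta<0$ and $J>2\pi\sqrt{-\eta}$. Let $\gamma>0$ be small enough, then let $\mu<1$ be close enough to 1, and set $\Delta=\gamma(1-\mu)$.*
3. *Take any $\mu\in(0,1)$, $\eta<0$ and $J>2\pi\sqrt{-\eta}/\mu$. Let $\gamma>0$ be small enough, then let $\kappa$ be large enough, and set $\Delta=\gamma/\kappa$.*

*In regime 2 the bound also holds for the giant strongly connected component, taken as a network with its own row normalization.*

Section III obtains the lower bounds, and Section IV the upper bounds and the consequences for Lyapunov exponents.

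### C. Conservative dynamics

We write each node $x=(r,v)$ as

$$
\dot x=f(x)+\Big(\frac\Delta\pi,\,u(t)\Big),\qquad
f(x)=\big(2rv,\ \eta+v^2-\pi^2r^2+gr\big), \tag{2}
$$

where $g=\mu J$ and $u$ is the remaining input. The field $f$ is reversible under $(t,v)\mapsto(-t,-v)$, a familiar feature of identical QIF neurons (see, e.g., [12]). It conserves

$$
H=\frac{v^2+\eta}{r}+\pi^2r-g\log r ,
$$

and it is Hamiltonian in the variables $v$ and $X=1/r$. An input adds $uX$ to the Hamiltonian.

Along an orbit of $f$ we have $\partial_vH=-\dot X$, $\partial_rH=-\dot vX^2$ and $\dot X=-2vX$. Integrating by parts over a periodic or homoclinic orbit gives the Melnikov balance [13]

$$
\int\nabla H\cdot\Big(\frac\Delta\pi,u\Big)dt=-\int\dot X\,u\,dt-\Delta\,\Gamma,
\qquad \Gamma=\frac1\pi\int\dot X^2dt>0 . \tag{3}
$$

Thus $\Delta$ acts as friction, which a well-timed input can compensate.

## III. Emergence of chaos in directed networks

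### A. Rings and motifs

Let $S$ be a directed cycle, which we call the *ring*, and let $1\le d_-\le d_+$ be integers. A *listener* is a node outside $S$ with an input from $S$ and in-degree at most $d_+$.

A *motif* consists of three nodes $A\to B\to Z$ and some sources. Each of $A$ and $Z$ receives one link from a listener. Each source sends one link, so that the in-degrees take prescribed values $d_A,d_B,d_Z$. No other link enters or leaves a node of the motif.

**Lemma 2.** *Let $\Pi$ be a Poisson variable of mean $\kappa$, and suppose that*

$$
\beta=\kappa\,\Pr(d_-\le1+\Pi\le d_+)\,e^{-\kappa\Pr(1+\Pi<d_-)}>1 .
$$

*Fix integers $m,d_A,d_B,d_Z\ge2$. With high probability there is a ring $S$ of length $L\ge cN$ with the following properties.*

- **(G1)** *No node has two inputs from $S$. Nodes with one such input have in-degree at least $d_-$, and nodes of $S$ have in-degree at most $d_+$.*
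- **(G2)** *At most $L/m$ nodes of $S$ have an input outside $S$ that is reachable from $S$ within $m$ steps.*
- **(G3)** *There are at least $cN$ disjoint motifs.*

The proof is in Appendix B. For any $\kappa>1$ the hypothesis holds with $d_-=1$ and $d_+$ large. For large $\kappa$ it holds with $d_-=\lceil\kappa/2\rceil$ and $d_+=4d_-$.

### B. Bistable populations

Let $\eta<0$ and $g>2\pi\sqrt{-\eta}$. The smaller root $r_*$ of $\pi^2r^2-gr=\eta$ gives a saddle $x_*=(r_*,0)$ of $f$, with exponents $\pm\lambda$. Its level set of $H$ contains a homoclinic orbit $q(t)=(r(t),v(t))$, which represents a burst. We choose $r(t)$ even, so that it decreases for $t>0$.

Suppose a node bursts a time $s$ after an input of weight $w$ does. By Eq. (3), to first order it returns to the saddle if

$$
wM(s)=\Delta\Gamma,\qquad
M(s)=\int_0^\infty\dot X(t)\,[r(s-t)-r(s+t)]\,dt . \tag{4}
$$

We have $M(0)=M(\infty)=0$ and $M(s)>0$ for $s>0$. Moreover,

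$$
M'(s)=\int_{-\infty}^{\infty}\frac{\dot r(t)\,\dot r(t+s)}{r(t)^2}\,dt ,
$$

so $M'(0)>0$. For large $s$, the range $-s<t<0$ contributes at most $-cse^{-\lambda s}$ and the rest at most $Ke^{-\lambda s}$. Hence $M'(s)<0$ for large $s$.

For small $\Delta/w$, Eq. (4) therefore has two simple roots $0<s^-<s^+$. The choice between them generates the entropy.

**Theorem 3.** *Let $\eta<0$, $g>2\pi\sqrt{-\eta}$ and $D\ge1$. Let $P$ be any right-stochastic matrix, and put $w_{ij}=(1-\mu)Jp_{ij}$. Suppose there is a ring $S$ of length $L$ such that:*

- *each $i\in S$ receives input from $S$ only through its predecessor, with weight $w_i\in[\epsilon/D,\epsilon]$;*
- *each other node receives total weight at most $\epsilon$ from $S$.*

*There is $\gamma_0>0$ such that, if $\Delta=\gamma\epsilon$ with $0<\gamma<\gamma_0$, $\epsilon$ is small enough, and $L\ge K|\log\epsilon|$, then*

$$
h\ge cL/|\log\epsilon| .
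$$

*All constants are independent of $P$, $N$ and $\epsilon$, and locally uniform in $g$ and $\gamma$.*

The proof is in Appendix C. The difficulty is that order $L$ bursts circulate at once and disturb one another through the rest of the network, so they drift and could collide. We use the choice of delay at most nodes to cancel this drift, and leave it free at the others.

Regime 2 of Theorem 1 follows from (G1) with $d_-=1$, $\epsilon=(1-\mu)J$ and $D=d_+$, after rescaling $\gamma$. The hypotheses survive restriction to the strongly connected component of $S$, because the ring's in-degrees stay between 1 and $d_+$. Regime 3 follows with $d_-=\lceil\kappa/2\rceil$, $\epsilon=(1-\mu)J/d_-$ and $D=4$.

### C. Tonically firing populations

For $\eta>0$ there is no saddle, and hyperbolicity has to be created by the coupling. Appendix D proves regime 1 in three steps.

1. The ring carries an exactly periodic wave of some frequency $\Omega$. The other nodes outside the motifs respond weakly, because they are off resonance.
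2. In each motif, $A$ locks to its listener, and $B$ locks to $A$ at the nearby frequency $\Omega'=\Omega(l+1)/l$, where $l$ is a large integer.
3. The node $Z$ receives both frequencies. It behaves as a periodically forced pendulum and has a horseshoe.

Motifs do not feed back into the network, so their entropies add.

## IV. Lyapunov exponent analysis

### A. Upper bounds

By Appendix A, the attractor lies in a product of $N$ fixed convex sets. There the vector field has a Lipschitz constant $\Lambda$ in the maximum norm that is independent of $N$. A map with Lipschitz constant $e^\Lambda$ on a compact subset of $\mathbb R^d$ has entropy at most $d\Lambda$ [14]. Hence $h\le2N\Lambda$, and all Lyapunov exponents satisfy $|\ell_k|\le\Lambda$.

Now let $n$ be the number of nodes reachable from a directed cycle. The other nodes form an autonomous feed-forward network. A node with constant input has no periodic orbit, since its vector field divided by $r^2$ has divergence $-2\Delta/(\pi r^3)$ (this Dulac function also appears in [15]). By the Poincaré–Bendixson theorem, its ergodic measures are fixed points.

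By induction along the feed-forward order, every ergodic measure freezes these $N-n$ nodes. The variational principle [14] then gives $h\le2n\Lambda$. Counting cycles of length $k$ with an outgoing path of length $j$ gives

$$
\mathbb E\,n\le\sum_{k\ge2,\,j\ge0}\kappa^{k+j},
$$

which is finite for $\kappa<1$. This proves the first two claims of Theorem 1.

### B. Extensivity of the unstable spectrum

Suppose $h\ge cN$. The variational principle provides an ergodic measure with entropy at least $cN/2$. By Ruelle's inequality [16], its positive exponents sum to at least $cN/2$. Those below $c/8$ contribute at most $cN/4$. Therefore the Kaplan–Yorke dimension of this measure satisfies

$$
2N\ \ge\ \mathcal D_{\rm KY}\ \ge\ \#\{k:\ell_k\ge c/8\}\ \ge\ \frac{cN}{4\Lambda}.
$$

In all three regimes, a positive fraction of its exponents is thus bounded away from zero.

## V. Discussion

We have shown that sparse directed networks of identical, nonoscillating NG-NMMs can have entropy proportional to their size, with coupling of a single sign. This is possible for every average degree above the percolation threshold and for none below it. For small $\Delta$, the instability boundary of [3] scales as $\Delta\propto(1-\mu)/\sqrt\kappa$. For small $\gamma$, our regimes lie on the side where the high-activity homogeneous state is predicted to be unstable.

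The result complements the mean-field theories of the SCS model [9–11]. Those describe typical trajectories quantitatively in the large-$N$ limit. Our bounds are not quantitative, but they hold for infinite time at finite $N$ and involve no exchange of limits.

The closest rigorous precedents are the multi-pulse constructions of space-time chaos in partial differential equations by Mielke and Zelik [17] and Turaev and Zelik [18]. The latter also select solutions whose pulses do not wander, although their building blocks are already chaotic. Here a burst dies out unless the network relays it. Chaos in unidirectional rings of damped oscillators has also been studied through amplitude equations and simulations [19].

Three limitations remain. First, we do not show that typical initial conditions see our invariant measures, so extensivity of the simulated attractors is still open. Second, the thresholds are not explicit, and we do not certify the particular parameter values simulated in [3]. Third, in regime 1 the entropy is produced in rare motifs outside the strongly connected component. Inhibitory networks that are strongly connected, or have small $\mu$, will need a different argument.

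## Appendix A: Absorbing set

Put $z=v_i+\mathrm i\pi r_i$ and $I=J\sum_jc_{ij}r_j$, so that $\dot z=z^2+\eta+I+\mathrm i\Delta$. With $a=1+|J|$,

$$
\frac{d}{dt}\arg(z+\mathrm ia)=\pi r_i-a+\operatorname{Im}\frac{\eta+I+\mathrm i\Delta-a^2}{z+\mathrm ia}
\ \ge\ \pi r_i-K-\sum_jc_{ij}r_j .
$$

The argument stays in $(0,\pi)$. Integrate over an interval of length at most 1, for the node with the largest $\int r_i\,dt$. This gives $(\pi-1)\int r_i\,dt\le\pi+K$. Hence $\int|I|\,dt\le K$ at every node.

Next let $\psi=\exp(-\int z\,dt)$. As in Weyl's theory of Sturm–Liouville equations [20],

$$
\ddot\psi=-(\eta+I+\mathrm i\Delta)\psi,\qquad
\frac{d}{dt}\big(\pi r_i|\psi|^2\big)=\Delta|\psi|^2,\qquad
\frac{\pi r_i}{1+|z|^2}=\frac{\pi r_i|\psi|^2}{|\psi|^2+|\dot\psi|^2}.
$$

The last numerator increases, and Gronwall's inequality bounds the denominator on bounded intervals. Solutions therefore exist for all positive times.

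Normalize $|\psi(1)|^2+|\dot\psi(1)|^2=1$ and let $s=\max_{[0,1]}|\psi|$. On $[0,1]$ the function $\dot\psi$ varies by at most $Ks$, and its mean has modulus at most $2s$. Thus $|\dot\psi|\le Ks$, which gives $s\ge c$ and $\int_0^1|\psi|^2dt\ge c$. By time translation, every solution satisfies

$$
\frac{\pi r_i}{1+|z|^2}\ge c\Delta\qquad\text{for all } t\ge1 .
$$

This is a closed disk in the upper half-plane, independent of $N$ and $C$. The closure of the set of states reached at times $t\ge1$ is compact and forward invariant. Its entropy is $h$, since all its invariant measures lie on the attractor.

## Appendix B: Proof of Lemma 2

We use a depth-first search, a standard way to find long induced paths in undirected random graphs [21].

**Exploration.** We query ordered pairs one at a time and maintain a stack. A node is *seen* once it is a starting node or an endpoint of a discovered link. A *probe* proceeds as follows.

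1. Remove the top node $x$ from the stack. If the stack is empty, start from an unseen node $x$.
2. Query all remaining pairs leaving $x$, which reveals its *children*. Then query all remaining pairs entering each child, which reveals that child's *feeders*.
3. Abort as soon as more than $k_1$ links are found, or a new link has an already seen node at its other end. In the second case that node is *hit*, and it is removed from the stack if present.
4. If the probe was not aborted and all children have in-degree at least $d_-$, push those with in-degree at most $d_+$.

Run $n=\lfloor\zeta N\rfloor$ probes, with $\zeta$ small. At most $(k_1+2)n$ nodes are seen, so each probe produces a hit with conditional probability at most $K\zeta$. All pairs joining a probe to unseen nodes are still unqueried.

In the Poisson limit, without truncation or hits, the mean number of pushed nodes is $\beta$. Choose $k_1$ large and then $\zeta$ small. The increments of the stack size then lie in $[-2,k_1]$ and have conditional mean at least $2\delta$, where $\delta=(\beta-1)/4$. By Azuma's inequality, with high probability the final stack has at least $\delta n$ nodes and there are at most $2K\zeta n$ hits.

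All stack nodes are children of nodes on one directed path $Q$, whose probes all succeeded. The inputs of each child of $Q$ are its parent and its feeders. These feeders are distinct and are never probed. Cut $Q$ into three consecutive pieces, each carrying at least $\delta n/4$ stack nodes. Each piece has at least $\delta n/(4k_1)$ nodes.

Consider paths of $k$ links in which at most $\delta'k$ nodes have a second input. Their expected number is at most

$$
N\kappa^k\binom{k}{\lfloor\delta'k\rfloor}(1-\kappa/N)^{(N-2)(1-\delta')k}.
$$

Since $\kappa e^{-\kappa}<1$, the sum over $k\ge\sqrt N$ tends to zero for small $\delta'$. For small $\zeta$, the nodes of the first piece therefore have at least $cN$ feeders that were never hit.

**Closing the ring and attaching motifs.** Conditionally on the exploration, the unqueried pairs are independent. We look for two patterns:

- a stack node $x$ of the third piece and an unhit feeder $x'$ of the first, such that $x\to x'$ is the only output of $x$, while $x'$ has no further output and has exactly $d_--1$ other inputs, all unseen;
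- a motif made of unseen nodes, whose two listeners are stack nodes of the second piece.

Each pattern is a fixed tree on unqueried pairs, with $O(N)$ other pairs required to be absent. Each of its nodes ranges over a set of order $N$. Its expected count is thus of order $N$. The variance is $O(N)$: overlapping placements contribute $O(N)$, and disjoint ones are independent up to a factor $1+O(1/N)$. By Chebyshev's inequality, both patterns occur at least $cN$ times with high probability.

One copy of the first pattern closes a ring that contains the second piece and satisfies (G1), with $cN\le L\le2\zeta N$. Distinct motifs are automatically disjoint, which gives (G3).

**Short returns.** Let $\delta''=1/[m(m+1)]$. A union bound shows that some set of $s$ nodes spans more than $(1+\delta'')s$ links with probability at most $[K(s/N)^{\delta''}]^s$. For small $\zeta$, with high probability no such set has $s\le2(m+1)\zeta N$.

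Suppose $k$ ring nodes have an input as in (G2). Add to $S$ a shortest path to each such input, together with its link back into $S$. The result has $s\le(m+1)L$ nodes and at least $s+k$ links. Thus $k\le\delta''s\le L/m$. ∎

## Appendix C: Proof of Theorem 3

We follow Lin's method [22]: we build solutions with small jumps and then make the jumps vanish.

### 1. Schedule of bursts

Label the ring by $i\in\mathbb Z/L$. Choose $\gamma_0$ so that Eq. (4) has the two simple roots $s_i^\pm$ for every $w_i\in[\epsilon/D,\epsilon]$. Write $s_i^\pm=\bar s_i\pm b_i$. Then $\alpha\le b_i\le\bar s_i\le\alpha'$ for constants $\alpha,\alpha'>0$ independent of $\epsilon$.

Let $T_0=2\lambda^{-1}|\log\epsilon|$. If $\alpha L\ge T_0$, we can choose $T\in[T_0,2T_0]$ such that $\sum_i\bar s_i$ is a multiple of $T$. Note that $e^{-\lambda T/2}\le\epsilon$.

Node $i$ has one burst $p$ for each reference time $\bar t_p\in\bar s_1+\dots+\bar s_i+T\mathbb Z$. Its parent $p^-$ is the burst of node $i-1$ with reference time $\bar t_p-\bar s_i$. The actual burst times are $t_p=\bar t_p+y_p$, with $|y_p|\le R=4\alpha'$.

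A *weight* is a bounded positive function $\rho(t)$ whose logarithm has Lipschitz constant $1/T$. Put $\|F\|_\rho=\sup\rho(t)|F(t)|$, with the supremum over times and nodes. Quantities attached to a burst are weighted at $\bar t_p$. We write $F=\mathcal O(\delta)$ if, for every weight,

$$
|F|\le K\delta\quad\text{and}\quad\|F(y)-F(y')\|_\rho\le K\delta\,\|y-y'\|_\rho .
$$

These bounds multiply in the usual way. A weight changes by at most a factor $e$ over a time $T$, so estimates on intervals of length $T$ carry over to weighted norms.

### 2. Nodes outside the ring

Fix bounded ring rates on $\mathbb R$. For $j\notin S$ put $v_j=-\sqrt{|\eta|}+\tilde v_j$. Let $\mathcal G=(\partial_t+2\sqrt{|\eta|})^{-1}$, which is uniformly bounded in all the weighted norms for large $T$. With $\bar r=\Delta/(2\pi\sqrt{|\eta|})$, the equations become

$$
r_j=\bar r+2\mathcal G(r_j\tilde v_j),\qquad
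\tilde v_j=\mathcal G\Big(\tilde v_j^2-\pi^2r_j^2+gr_j+\sum_kw_{jk}r_k\Big).
$$

The only linear terms in the unknowns send $r$ to $\tilde v$. The system is therefore a contraction on a ball of radius $O(\epsilon)$ in the norm $\max(K\|r\|,\|\tilde v\|)$, for large $K$. Its solution has Lipschitz constant $K\epsilon$ in the ring rates, in every weighted norm.

By the first equation, $r_j-\bar r$ has size and Lipschitz constant at most $K\epsilon^2$. In particular $r_j>0$.

### 3. Ring nodes

Let $\Sigma_y$ be the line through $q(-y)$ orthogonal to $\dot q(-y)$. For $|y|,|y'|\le R$ and a small forcing $F$, consider

$$
\dot x=f(x)+F(t),\qquad x(0)\in\Sigma_y,\quad x(T)\in\Sigma_{y'} . \tag{5}
$$

Put $x=\hat x+\xi$ with $\hat x=q(t-y)+q(t-T-y')-x_*$. The residuals of $\hat x$ for $F=0$, and their derivatives in $y,y'$, are $O(e^{-\lambda T})$. We claim that solutions of $\dot\xi=Df(\hat x)\xi+F$ obey

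$$
\|\xi\|\le K\big(\|F\|+|\dot q(-y)\cdot\xi(0)|+|\dot q(-y')\cdot\xi(T)|\big)
$$

uniformly for large $T$. Otherwise, normalize a sequence of counterexamples and pass to the limit near their maxima. The limit is a nonzero bounded solution of one of two problems:

- the linearization at $x_*$ on the whole line, which has none because $x_*$ is a saddle;
- the linearization along $q$ on a half-line, with $\xi\perp\dot q$ at the endpoint, which has none because its bounded solutions are multiples of $\dot q$.

With two boundary conditions in the plane, the estimate also gives solvability. The contraction principle now solves Eq. (5). Both $\xi$ and its Lipschitz constant in $(y,y')$ are at most $K(\|F\|+e^{-\lambda T})$, and its Lipschitz constant in $F$ is at most $K$.

We impose Eq. (5) between consecutive reference times of every ring node, with the network input as forcing. That input is $O(\epsilon)$ and has Lipschitz constant $K\epsilon$ in the ring rates. One more contraction therefore gives a solution with $\xi=\mathcal O(\epsilon)$. It satisfies Eq. (1) except for jumps at the reference times, and

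$$
x_i(t)=q(t-t_p)+\mathcal O(\epsilon)\qquad\text{for }|t-\bar t_p|\le T/2+\alpha' .
$$

The jump at $\bar t_p$ lies along $\Sigma_{y_p}$, which is parallel to $\nabla H(q(-y_p))\ne0$. It vanishes exactly when $H$ is continuous there.

At the times $\bar t_p\pm T/2$ we have $x_i=x_*+\mathcal O(\epsilon)$, so $H=H(x_*)+\mathcal O(\epsilon^2)$. Between them, the input is $w_ir(t-t_{p^-})$, plus a constant of order $\epsilon$, plus $\mathcal O(\epsilon^2)$. Constant inputs do not contribute to Eq. (3). The jump of $H$ is therefore

$$
\Delta\Gamma-w_iM(t_p-t_{p^-})+\mathcal O(\epsilon^2T).
$$

Inverting $M$ near either root, we see that the jump vanishes if, for a sign $\sigma_p=\pm1$,

$$
y_p=y_{p^-}+\sigma_pb_i+E_p^{\sigma_p}(y),\qquad E_p^\pm=\mathcal O(\epsilon T). \tag{6}
$$

We extend $E_p^\pm$ to all $y$ by clipping each coordinate to $[-R,R]$.

### 4. Control of the drift

Mark at least $cL$ ring nodes as *free*, with at least $4\alpha'/\alpha$ other nodes between consecutive ones. List the bursts with $\bar t_p>0$ in order of reference time, as $p_1,p_2,\dots$. Prescribe the signs of the bursts at free nodes arbitrarily.

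Start from $y^{(0)}=0$. At stage $n$, if $p=p_n$ is not at a free node, set $\sigma_p=-1$ when $y^{(n-1)}_{p^-}\ge0$, and $\sigma_p=+1$ otherwise. Then let $y^{(n)}$ solve Eq. (6) for $p_1,\dots,p_n$ and vanish on all other bursts. Such a solution exists by Brouwer's theorem, because summing Eq. (6) over ancestors turns it into a fixed-point problem for a bounded continuous map of $\mathbb R^n$.

We next show that later stages barely move earlier bursts. Let $n'>n$ and $t_*=\bar t_{p_n}$. Take $\rho(t)=e^{(t_*-t)/T}$ on $[0,t_*]$, extended by constants, and put

$$
U=\max_{k\le n}\rho(\bar t_{p_k})\,\big|y^{(n')}_{p_k}-y^{(n)}_{p_k}\big| .
$$

For $k>n$ the weight is 1 and the clipped difference is at most $R$. Subtracting the two copies of Eq. (6) gives

$$
U\le e^{-\alpha/T}U+K\epsilon T\max(U,R).
$$

Hence $U\le K\epsilon T^2$ for small $\epsilon$. We may therefore assume that $U$ and all $|E_p^\pm|$ are at most $\alpha/8$.

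At any stage, a controlled sign is thus opposite to $y_{p^-}$ unless $|y_{p^-}|\le\alpha/8$. In either case

$$
|y_p|\le\max\big(|y_{p^-}|-\alpha/2,\ 2\alpha'\big).
$$

A free step increases $|y|$ by at most $2\alpha'$, and every line of ancestors starts from $y=0$. The spacing of the free nodes then gives $|y_p|\le4\alpha'=R$. No clipping occurs, so stage $n$ yields a true solution of Eq. (1) for $0<t<\bar t_{p_{n+1}}$.

Finally, compare two solutions whose signs differ at a free burst $p$. By Eq. (6), their values of $y_p$ or of $y_{p^-}$ differ by at least $\alpha/2$. Since $q$ is injective, their states at the corresponding reference time differ by at least a fixed constant. For $t\ge2$ all these solutions lie in the compact set of Appendix A. We obtain $2^{cL(t/T-K)}$ separated orbit segments of duration $t$, so $h\ge cL\log2/T$. ∎

## Appendix D: Proof of regime 1

Let $r_0$ be the positive root of $\pi^2r^2-Jr=\eta$. Put $\epsilon=(1-\mu)J$, which may have either sign. We use Eq. (2) with $g=J-\epsilon$, with $\eta$ replaced by $\eta+\epsilon r_0$, and with inputs

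$$
u_i=\epsilon\sum_jp_{ij}(r_j-r_0).
$$

Then $f$ depends smoothly on $\epsilon$ and has a center at $(r_0,0)$, with frequency $\omega_0=(4\eta+2gr_0)^{1/2}$. We fix $d_-=1$ and an admissible $d_+$ in Lemma 2.

### 1. Periodic orbits of one population

All other orbits of $f$ are closed and depend analytically on $H$. Place $t=0$ at the maximum of $r$. Let $\Omega$ be the frequency, let $\hat r_k$ and $\hat X_k$ be the Fourier coefficients of $r$ and $X$, and define

$$
\Theta=\Omega\,\Gamma\Big/\oint(\dot r/r)^2dt .
$$

With $\chi=r^{-1/2}$ we have $H=\dot\chi^2+\eta\chi^2+\pi^2\chi^{-2}+2g\log\chi$. As $H\to\infty$, this is a harmonic oscillator reflected at $\chi_{\min}\sim\pi/\sqrt H$. Thus $\chi/\sqrt H\to|\sin\sqrt\eta\,t|/\sqrt\eta$, and $|\dot\chi|\le K\sqrt H$. We need four facts.

- *$\Omega$ is not constant,* since it tends to $2\sqrt\eta\ne\omega_0$.
- *$\Theta$ is not constant,* since $\Gamma\ge cH^2$ while $\oint(\dot r/r)^2dt\le8\max|\dot\chi|/\chi_{\min}\le KH$.
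- *No $\hat r_k$ vanishes identically.* Indeed $r\to0$ away from $t=0$, while $r\ge cH$ for $|t|\le c/H$. Hence $\hat r_k/\hat r_0\to1$.
- *On each orbit, infinitely many $\hat X_k$ are nonzero.* We have $\ddot X+4\eta X=2H-2g-2g\log X$. If $X$ were a trigonometric polynomial, $\log X$ would be one too. Comparing degrees in $\dot X=X\,\frac{d}{dt}\log X$ rules this out.

At $\epsilon=0$, choose a short compact interval $\mathcal I$ of frequencies of small orbits on which

$$
d\Omega/dH\ne0,\qquad \Theta'(\Omega)\ne0,\qquad \omega_0/\Omega\notin\mathbb Z .
$$

These conditions persist for small $\epsilon$. Part 4 specifies how small the orbits and how short the interval must be, independently of $\epsilon$. We write the orbits as $2\pi$-periodic functions $q_\Omega=(r_\Omega,v_\Omega)$ of the phase $\vartheta=\Omega t$, and put $X_\Omega=1/r_\Omega$.

### 2. Response to a periodic input

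Given a small continuous periodic input $u$, we look for a periodic $x$ near $q_\Omega$ and a number $\mathcal B$ such that

$$
\Omega x'=f(x)+(\mathcal B/\pi,\,u),\qquad\oint(x-q_\Omega)\cdot q_\Omega'\,d\vartheta=0 .
$$

Since $d\Omega/dH\ne0$, the linearized equation has kernel spanned by $q_\Omega'$ and cokernel spanned by $\nabla H(q_\Omega)$. Since $\Gamma\ne0$, the implicit function theorem gives a locally unique solution, smooth in $(u,\Omega,\epsilon)$.

Let $\mathcal R(u)\in C^2$ be its rate. It solves Eq. (2) exactly when $\mathcal B(u)=\Delta$. By Eq. (3),

$$
\mathcal B(u)=-\frac1\Gamma\oint\dot X\,u\,dt+O(\|u\|^2). \tag{7}
$$

By reversibility and uniqueness, an even input has $\mathcal B(u)=0$ and an even $\mathcal R(u)$.

The construction also applies when the period of $u$ is a fixed multiple of that of the orbit. This gives a *locking criterion*. Suppose $u$ and $X_\Omega$ have nonzero Fourier coefficients at a common nonzero frequency. As $u$ is shifted in time, the integral in Eq. (7) is nonconstant with zero mean, so it takes both signs.

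For small $w$, and then small $\Delta$, the intermediate value theorem therefore gives a periodic response to the input $wu+O(\Delta^2)$. It lies within $O(w)$ of a time shift of $q_\Omega$. The thresholds depend on $u$ only through an upper bound on its norm and a lower bound on its coefficient.

### 3. The rotating wave

Let $\epsilon$ be small and let $[\Omega_1,\Omega_2]\subset\mathcal I$ be *any* interval of positive length. We show that for small $\Delta$, $m\ge\Delta^{-2}$ and large $L$, the network without its motifs has a periodic solution with frequency in $[\Omega_1,\Omega_2]$.

**Ring.** Put $w_i=\epsilon/d_i$ and $\gamma=\Delta/\epsilon$. We seek $r_i(t)=\mathcal R(w_iU_i)(\Omega t-\phi_i)$, with lags $\theta_i=\phi_i-\phi_{i-1}$. Let $n_i$ be the sum of $r_j-r_0$ over the inputs of $i$ outside $S$, as a function of $\Omega t-\phi_i$. The equations are

$$
U_i=\mathcal R(w_{i-1}U_{i-1})(\cdot+\theta_i)-r_0+n_i,\qquad
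\mathcal B(w_iU_i)/w_i=d_i\gamma . \tag{8}
$$

They are of class $C^2$, including at $\epsilon=0$, because translation is a $C^2$ map from $C^2\times\mathbb R$ to $C^0$.

At $\epsilon=0$ and $n=0$ the equations decouple, and Eq. (7) gives the nondegenerate solution $\theta_i=d_i\gamma\,\Theta(\Omega)+O(\gamma^2)$. Only finitely many different local equations occur, since $d_i\le d_+$. The implicit function theorem in the maximum norm therefore solves Eq. (8) for small $\epsilon$, $\gamma$ and $\max_i\|n_i\|$, uniformly in $L$.

For $n=0$ we have $\partial_\Omega\partial_\gamma\theta_i=d_i\Theta'(\Omega)+o(1)$ as $(\epsilon,\gamma)\to0$. If also $\gamma=0$, the solution has even $U_i$ and $\theta_i=0$. Integrating in $\gamma$ shows that, for $n=0$, all $\partial_\Omega\theta_i$ have the same sign and

$$
\Big|\partial_\Omega\sum_i\theta_i\Big|\ge c|\gamma|L . \tag{9}
$$

The linearization of Eq. (8) is block diagonal up to a nearest-neighbor term of order $\epsilon$. Its inverse is thus also bounded in the sum norm, and

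$$
\sum_i|\theta_i(n)-\theta_i(0)|\le K\sum_i\|n_i\| . \tag{10}
$$

**Other nodes.** Since $\omega_0/\Omega\notin\mathbb Z$, a node near the center has a unique small periodic response, smooth in its input and in $\Delta$. Without input its rate is $r_0+O(\Delta^2)$. For given ring rates, a contraction with constant $K|\epsilon|\le1/2$ determines all nodes outside the ring and the motifs. A node at directed distance at least $k$ from $S$ satisfies

$$
\|r_j-r_0\|_{C^1}\le K(K|\epsilon|)^k+K\Delta^2 .
$$

By (G2) and $m\ge\Delta^{-2}$, the resulting inputs to the ring obey

$$
\max_i\|n_i\|\le K|\epsilon|,\qquad\sum_i\|n_i\|\le K\Delta^2L . \tag{11}
$$

**Closing the wave.** We still need $\sum_i\theta_i\in2\pi\mathbb Z$. For small $\Delta$ we have $\Delta^2\ll|\gamma|(\Omega_2-\Omega_1)$. By Eqs. (9) and (10), for large $L$ there is an integer $k$ such that $\sum_i\theta_i-2\pi k$ has opposite strict signs at $\Omega_1$ and $\Omega_2$, for every $n$ satisfying Eq. (11).

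Define a map on such pairs $(n,\Omega)$ as follows. Solve Eq. (8), put $\phi_i=\theta_1+\dots+\theta_i$ for $1\le i\le L$, solve for the other nodes, and read off a new $n$. Replace $\Omega$ by $\Omega\pm(\sum_i\theta_i-2\pi k)$, clipped to $[\Omega_1,\Omega_2]$, with the sign that points inward at both ends.

This map is continuous, and the $C^1$ bounds make it compact. Schauder's theorem gives a fixed point. Its frequency is interior, so $\sum_i\theta_i=2\pi k$, and it is the required periodic solution.

In this solution a listener of in-degree $d\le d_+$ has rate

$$
r_0+\frac\epsilon d\,\mathcal L(r_\Omega-r_0)(\Omega t-\phi)+O(\epsilon^2) \tag{12}
$$

in $C^1$, for some phase $\phi$. Here $\mathcal L$ is the linear response at the center, which multiplies harmonic $k$ by $2r_0/(\omega_0^2-k^2\Omega^2)$. The error bound does not depend on $[\Omega_1,\Omega_2]$.

### 4. Horseshoes

First consider an idealized node $Z$, with $\Delta=0$ and input

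$$
w\,[\,r_{\Omega'}(\Omega't)-r_0+u(\Omega t)\,],\qquad w=\epsilon/d_Z,\quad\Omega'=\Omega(l+1)/l,
$$

where $r_0+u$ has the form (12). Define $\nu$ by $\Omega'-\Omega=\nu\sqrt{|w|}$, and let $s=\sqrt{|w|}\,t$. In action-angle variables for $H$, write the angle as $\Omega't+y$, and the action as that of $q_{\Omega'}$ plus $\sqrt{|w|}\,p$.

Now let $l\to\infty$ with $\nu$ in a compact subset of $(0,\infty)$. The only fast phase is $\Omega t$. By averaging [13], the map over the common period $T=2\pi l/\Omega$ converges locally in $C^1$ to the period map of

$$
\tfrac12H''p^2\pm\big[V_1(y)+V_2(y+\nu s)\big]. \tag{13}
$$

Here $H''\ne0$ is the second derivative in the action. The potentials $V_1(y)$ and $V_2(y)$ are the averages over $\vartheta$ of $X_\Omega(\vartheta+y)$ multiplied by $r_\Omega(\vartheta)-r_0$ and by $u(\vartheta)$, respectively. By Eq. (12), up to a shift, $V_2=(\epsilon/d)[\tilde V+O(\epsilon)]$ in $C^3$, with $\tilde V$ independent of $\epsilon$.

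As the orbit $q_\Omega$ shrinks, $V_1$ and $\tilde V$ converge in $C^3$ to sinusoids after normalization. In that limit Eq. (13) is a pendulum perturbed by a traveling wave. Along the separatrix $y_0(s)$, its Melnikov function is a sinusoid with amplitude proportional to

$$
\Big|\int\dot y_0(s)\,e^{\mathrm iy_0(s)+\mathrm i\nu s}ds\Big| .
$$

The integral is the Fourier transform of a nonzero exponentially decaying function, so it is nonzero for some $\nu>0$.

Choose the midpoint $\Omega_\circ$ of $\mathcal I$ on a small enough orbit, and $\mathcal I$ short enough. The Melnikov function then has simple zeros for all $\Omega\in\mathcal I$ and all $\nu$ near $\nu_0\Omega/\Omega_\circ$, for some $\nu_0>0$. For small $\epsilon\ne0$, Melnikov's theorem gives a transverse homoclinic orbit of Eq. (13), and the Smale–Birkhoff theorem gives a horseshoe [13].

Fix such an $\epsilon$. The data $(\Omega,\nu,u)$ range over a compact set, once the set of inputs $u$ is closed in $C^0$. Horseshoes persist under $C^1$ perturbations. Hence there is $h_0>0$ such that every map close enough to one of these period maps has a compact invariant set with entropy at least $h_0$.

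We choose the remaining parameters in this order.

1. Take $l$ large with $\hat X_l(\Omega_\circ)\ne0$, and set $d_Z=\lceil|\epsilon|\nu_0^2l^2/\Omega_\circ^2\rceil$. The idealized node then has entropy at least $h_0$ per period, robustly.
2. By part 1, the analytic function $\hat r_{l+1}(\Omega)\hat X_l(\Omega')$ is not identically zero. Take an interval $[\Omega_1,\Omega_2]$ near $\Omega_\circ$ on which it does not vanish.
3. Take $d_A=d_B$ large.
4. Take $\Delta$ small, and apply Lemma 2 with $m\ge\Delta^{-2}$.

Part 3 provides a wave with $\Omega\in[\Omega_1,\Omega_2]$. In each motif we place the sources at their fixed point, with rate $r_0+O(\Delta^2)$.

By Eq. (12), a listener's first harmonic has modulus at least $c|\epsilon|$. The locking criterion therefore gives a periodic state of $A$ near a shift of $q_\Omega$. Applied again at the frequency $(l+1)\Omega=l\Omega'$, it gives a $T$-periodic state of $B$ near a shift of $q_{\Omega'}$. After a time shift, the equation of $Z$ is as close as we wish to the idealized one.

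All nodes other than the $Z$'s are now $T$-periodic, and the $Z$'s influence no other node. The time-$T$ map of Eq. (1) thus contains a product of at least $cN$ systems, each with entropy at least $h_0$. Hence $h\ge cNh_0/T$, where $T\le2\pi l/\Omega_1$ is bounded independently of $N$. ∎
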